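\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{cap}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Counting magic angles in the chiral model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the chiral model of twisted bilayer graphene, the number of complex magic parameters of modulus at most $R$ is $O(R^2)$. We show that this order of growth is attained by almost every trigonometric polynomial potential of a given degree $M\ge15$. We also construct two real analytic potentials with all the symmetries of the model. One has no magic parameters, and the magic parameters of the other form a doubly periodic set. The proofs rest on a closed formula for a Fredholm determinant, obtained by summing the trace formulas of Becker, Humbert and Zworski.
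\end{abstract}

\maketitle

\section{Introduction and statement of results}

Twisting two layers of graphene against each other produces a moir\'e pattern, and at special twists the lowest energy bands become nearly flat \cite{BM}. In the chiral model of Tarnopolsky, Kruchkov and Vishwanath \cite{TKV} they are exactly flat. The model is
\[
H(\alpha)=\begin{pmatrix}0&D(\alpha)^*\\ D(\alpha)&0\end{pmatrix},\qquad
D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix},
\]
where $D_{\bar z}=-i\partial_{\bar z}$ and $1/\alpha$ is proportional to the angle. With $\omega=e^{2\pi i/3}$ and $a_\ell=\frac43\pi i\omega^\ell$, the potential $U\in C^\infty(\CC)$ satisfies
\begin{equation}\label{eq:sym}
U(z+a_\ell)=\bar\omega U(z),\qquad U(\omega z)=\omega U(z),\qquad \overline{U(\bar z)}=U(z).
\end{equation}
If $\Lambda$ is the lattice generated by the $a_\ell$, then $U$ is periodic with respect to $\Gamma=3\Lambda$. The standard example is the Bistritzer--MacDonald potential
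\begin{equation}\label{eq:U0}
U_0(z)=\sum_{j=0}^2\omega^je^{i\theta_j},\qquad \theta_j=\im(z\bar\omega^j).
\end{equation}

A number $\alpha\in\CC$ is called \emph{magic} if $H(\alpha)$ has a flat band at zero energy. Fix $k$ outside the dual lattice $\Gamma^*$. Becker, Embree, Wittsten and Zworski \cite[Theorem 2]{BEWZ} proved that $\alpha$ is magic if and only if $1/\alpha$ is an eigenvalue of the compact operator
\begin{equation}\label{eq:Tk}
T_k=(2D_{\bar z}-k)^{-1}\begin{pmatrix}0&U(z)\\U(-z)&0\end{pmatrix}\quad\text{on }L^2(\CC/\Gamma;\CC^2).
\end{equation}
We denote by $N_U(R)$ the number of magic $\alpha$ with $|\alpha|\le R$, counted with the algebraic multiplicities of these eigenvalues. (On the smaller Floquet space used in \cite{BHZ}, all multiplicities are divided by nine.) The singular values of $T_k$ are $O(j^{-1/2})$, so Weyl's inequalities give the well-known bound
\begin{equation}\label{eq:upper}
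N_U(R)\le C_UR^2 .
\end{equation}

This paper asks whether \eqref{eq:upper} is sharp. Since $T_k$ is not normal, its singular values give no lower bound, and even the existence of one magic $\alpha$ needs proof. For $U_0$, existence follows from the identity $\tr T_k^4=72\pi/\sqrt3$ of \cite{BEWZ}, and Watson and Luskin \cite{WL} located the first real magic $\alpha$. Zeng \cite{Ze} has recently extended the formula for $\tr T_k^4$ to a larger class of potentials. Becker, Humbert and Zworski \cite{BHZ} evaluated all the traces $\tr T_k^{2\ell}$, $\ell\ge2$, by residues. For $U_0$ these are rational multiples of $\pi/\sqrt3$, and the transcendence of $\pi$ then forces $N_{U_0}(R)\to\infty$. They obtained the same conclusion for generic trigonometric polynomials that have at least one magic $\alpha$, and in \cite{BHZ2} they showed that $U_0$ has infinitely many degenerate ones. These arguments give no rate, and we know of no lower bound with a rate in the literature; see \cite{Zw} for a survey.

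Let $\mathcal P_M$ be the real vector space of potentials that satisfy \eqref{eq:sym} and are linear combinations of $e^{i\re(z\bar\nu)}$ with $\nu\in\Gamma^*$, $|\nu|\le M$. We say that such potentials have degree at most $M$. Thus $U_0\in\mathcal P_1$.

\begin{theo}\label{th:main}
Let $M\ge15$. For Lebesgue almost every $U\in\mathcal P_M$,
\begin{equation}\label{eq:main}
\limsup_{R\to\infty}\frac{N_U(R)}{R^2}>0,\qquad\text{and}\qquad
N_U(R)\ge\frac{R^2}{(\log R)^3}\ \text{ for all large }R .
\end{equation}
\end{theo}

This follows from Theorem \ref{th:general} in \S\ref{s:fam}, which also bounds the measure of the exceptional set at each fixed $R$. The next theorem shows that \eqref{eq:upper} can be sharp for all large $R$, and that no lower bound holds for all analytic potentials.

\begin{theo}\label{th:examples}
There are non-zero real analytic potentials $U_\flat$ and $U_\sharp$ satisfying \eqref{eq:sym}, given by \eqref{eq:flat} and \eqref{eq:sharp}, with the following properties.
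\begin{enumerate}
\item $U_\flat$ has no magic $\alpha\in\CC$.
\item The magic $\alpha$'s of $U_\sharp$, with their multiplicities, are invariant under translation by a lattice in $\CC$, and $N_{U_\sharp}(R)=cR^2+O(R)$ with $c>0$.
\item If $U$ is any smooth potential satisfying \eqref{eq:sym}, for instance $U_0$, then $U+sU_\sharp$ satisfies \eqref{eq:main} for almost every $s\in\RR$.
\end{enumerate}
\end{theo}

\noindent{\bf Remark.} The exceptional sets in these theorems are not explicit. In particular we do not decide whether $U_0$ itself satisfies \eqref{eq:main}. We also do not know whether the logarithm in \eqref{eq:main} can be removed.

\medskip

We take from \cite{BHZ} the idea that the traces of all powers of $T_k$ can be computed exactly, and that their values force the spectrum to be large. Here we compute their generating function in one step, by a residue in the position variable. This gives a closed formula for the regularized determinant of $1+\alpha T_k$ (Theorem \ref{th:trace}). If there were few magic $\alpha$'s, the logarithm of its modulus would be asymptotically a quadratic form in $U$. The formula lets us estimate it at four potentials well enough to violate the parallelogram law.

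Several ingredients come from elsewhere. Theorem \ref{th:trace} is a version, for $T_k$, of the anomaly formula of Polyakov--Wiegmann \cite{PW} and Quillen \cite{Qu}. The functional in it is Donaldson's \cite{Do}, in the coordinates used by Gaw\k{e}dzki \cite{Ga}. Lemma \ref{l:energy} is modelled on the Dirichlet problem in \cite{Do2}, and the oscillatory conjugation in \S\ref{s:W} is in the spirit of Bukhgeim \cite{Bu}. The potential $U_\sharp$ is built from a spectral curve, as in \cite{Hi}. The passage from one potential to almost all follows Christiansen \cite{Ch} and Christiansen--Hislop \cite{CH}, who introduced it for scattering resonances.

\section{Preliminaries}

We write $X=\CC/\Gamma$, $\partial=\partial_z$, $\db=\partial_{\bar z}$ and $\sigma_3=\operatorname{diag}(1,-1)$. Integrals without a specified domain are over $X$, with Lebesgue measure. For matrices, $|B|^2=\tr BB^*$.

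Unless \eqref{eq:sym} is invoked, a potential is only required to be smooth and to satisfy the first two conditions in \eqref{eq:sym}. Potentials then form a complex vector space. We put
\[
A=A_U=\frac i2\begin{pmatrix}0&U(z)\\U(-z)&0\end{pmatrix},\qquad\text{so that}\quad D(\alpha)=-2i(\db+\alpha A).
\]

A \emph{frame} is a smooth map $g:X\to SL_2(\CC)$. It is a frame \emph{for} $B$ if $\db g+Bg=0$. Two frames for the same $B$ differ by a constant right factor, since holomorphic functions on $X$ are constant. The columns of the frame in the next lemma are the protected states of \cite{TKV,BEWZ}.

\begin{lemm}\label{l:frame}
For each potential there is a closed discrete set $Z\subset\CC\setminus\{0\}$ such that $\alpha A$ has a frame $g(\alpha)$ for $\alpha\notin Z$. It is holomorphic in $\alpha$, and $g(0)=1$.
\end{lemm}

\begin{proof}
If $g(\omega z)=g(z)$, then $h=Ag$ satisfies $h(\omega z)=\omega h(z)$. Hence $h$ has mean zero, and the mean zero solution $\db^{-1}h$ is again rotation invariant. So $\db^{-1}A$ is a compact operator on rotation invariant matrix functions in each Sobolev space. The function $g=(1+\alpha\db^{-1}A)^{-1}1$ is meromorphic in $\alpha$ and solves $\db g+\alpha Ag=0$. As $\tr A=0$, $\det g$ is independent of $z$, and it equals $1$ at $\alpha=0$. Let $Z$ consist of the poles of $g$ and the zeros of $\det g$, and divide the first column of $g$ by $\det g$.
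\end{proof}

Let $g$ be a frame for $B$, with first column $u$. We define
\begin{equation}\label{eq:L}
\mathcal Y(g)=\int\frac{|\partial u-B^*u|^2}{|u|^2},\qquad
\mathcal L(g)=\frac1\pi\Big(\int|B|^2-\mathcal Y(g)\Big),
\end{equation}
and we introduce the Hermitian matrix function
\[
\Theta=[\partial-B^*,\db+B]=\partial B+\db B^*+[B,B^*].
\]

\begin{lemm}\label{l:var}
Let $g_s$ be a smooth path of frames, let $B=-\db g\,g^{-1}$ and $\xi=\dot g g^{-1}$, where the dot denotes $d/ds$. Then
\begin{equation}\label{eq:var}
\frac d{ds}\mathcal L(g_s)=\frac2\pi\re\int\tr(B\,\partial\xi)=\frac2\pi\re\int\tr(\dot B\,\partial g\,g^{-1}).
\end{equation}
In particular $\mathcal L(g)$ depends only on $B$.
\end{lemm}

\begin{proof}
We have $\dot B=-\db\xi-[B,\xi]$. Integration by parts gives
\[
\frac d{ds}\int|B|^2=2\re\int\tr\big(\xi(\Theta-\partial B)\big).
\]
The first equality in \eqref{eq:var} will therefore follow from
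\begin{equation}\label{eq:Ydot}
\frac d{ds}\mathcal Y(g_s)=2\re\int\tr(\xi\Theta).
\end{equation}
Multiplying $g_s$ on the left by an $s$-dependent $SU(2)$-valued function leaves $\mathcal Y$ unchanged. It conjugates $\Theta$ and $\xi$, and adds an anti-Hermitian term to $\xi$. So neither side of \eqref{eq:Ydot} changes, and by Gram--Schmidt we may assume that
\[
g=\begin{pmatrix}e^{\varphi/2}&e^{\varphi/2}v\\0&e^{-\varphi/2}\end{pmatrix},\qquad\varphi\text{ real}.
\]
Then
\[
B=-\begin{pmatrix}\frac12\db\varphi&e^\varphi\db v\\0&-\frac12\db\varphi\end{pmatrix},\quad
\xi=\begin{pmatrix}\frac12\dot\varphi&e^\varphi\dot v\\0&-\frac12\dot\varphi\end{pmatrix},\quad
\mathcal Y=\int\big(|\partial\varphi|^2+e^{2\varphi}|\db v|^2\big),
\]
and
\[
\Theta_{11}=-\Theta_{22}=-\partial\db\varphi+e^{2\varphi}|\db v|^2,\qquad
\Theta_{12}=-e^{-\varphi}\partial(e^{2\varphi}\db v).
\]
Since $\tr(\xi\Theta)=\dot\varphi\,\Theta_{11}+e^\varphi\dot v\,\overline{\Theta_{12}}$, another integration by parts gives \eqref{eq:Ydot}.

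For the second equality, differentiate $\db g=-Bg$. This shows that $j=\partial g\,g^{-1}$ satisfies $\db j+[B,j]=-\partial B$. Hence
\[
\int\tr(\dot Bj)=\int\tr\big(\xi(\db j+[B,j])\big)=\int\tr(B\,\partial\xi).
\]
The last assertion follows because $SL_2(\CC)$ is connected.
\end{proof}

We finish with a way of producing potentials that satisfy \eqref{eq:sym}. Let $r$ be smooth and non-zero on a dense open set, with
\begin{equation}\label{eq:r}
r(z+a_\ell)=\bar\omega r(z),\quad r(\omega z)=r(z),\quad\overline{r(\bar z)}=r(z),\quad r(-z)=1/r(z).
\end{equation}
Let $f_\pm$ be smooth, real and $\Lambda$-periodic, with
\begin{equation}\label{eq:f}
f_\pm(\omega z)=f_\pm(z),\qquad f_\pm(\bar z)=f_\pm(-z)=\pm f_\pm(z).
\end{equation}
The chain rule shows that $r\,\db f_+$ and $ir\,\db f_-$ satisfy \eqref{eq:sym}, provided they extend smoothly to $\CC$. The corresponding matrices are
\begin{equation}\label{eq:S}
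A=\frac i2\,\db f_\pm\,S_\pm,\qquad
S_+=\begin{pmatrix}0&r\\-1/r&0\end{pmatrix},\quad
S_-=\begin{pmatrix}0&ir\\i/r&0\end{pmatrix},\quad S_\pm^2=-1 .
\end{equation}

\section{Trace computations}

\subsection{Summing the traces}
The operator $T_k$ lies in the third Schatten class, so we can use the regularized determinant \cite[Chapter 9]{Si}
\[
F(U)=\operatorname{det}_3(1+T_k).
\]
It is an entire function on every finite dimensional space of potentials. Since $\sigma_3T_k\sigma_3=-T_k$, the zeros of $\alpha\mapsto F(\alpha U)$ are the reciprocals of the non-zero eigenvalues of $T_k$, with their multiplicities. For small $\alpha$,
\[
\alpha\partial_\alpha\log F(\alpha U)=-\sum_{\ell\ge2}\alpha^{2\ell}\tr T_k^{2\ell}.
\]

\begin{theo}\label{th:trace}
There is a complex quadratic form $Q$ on the space of potentials with the following property. If $\alpha A_U$ has a frame $g$, then $F(\alpha U)\ne0$ and
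\begin{equation}\label{eq:trace}
\alpha\partial_\alpha\log F(\alpha U)=\frac\alpha\pi\int\tr(A_U\,\partial g\,g^{-1})+\alpha^2Q(U).
\end{equation}
Moreover, the function $\Phi(U):=\log|F(U)|^2-\re Q(U)$ satisfies
\begin{equation}\label{eq:det}
\Phi(\alpha U)=\mathcal L(g),\qquad\alpha\notin Z .
\end{equation}
\end{theo}

\begin{proof}
Put $\kappa=ik/2$ and $T=\alpha T_k=(\db-\kappa)^{-1}\alpha A$. Since
\[
\db-\kappa+\alpha A=g(\db-\kappa)g^{-1},
\]
the operator $1+T$ is invertible, and $F(\alpha U)\ne0$. Also
\[
\alpha\partial_\alpha\log F(\alpha U)=\tr\mathcal K,\qquad
\mathcal K=T^3(1+T)^{-1}=\big((1+T)^{-1}T-T\big)+T^2 .
\]
The operator $\mathcal K$ is pseudodifferential of order $-3$ on a surface, so its kernel is continuous. If $\chi_\epsilon$ is a radial approximate identity, then
\begin{equation}\label{eq:diag}
\tr\mathcal K=\lim_{\epsilon\to0}\int_X\int_\CC\tr\mathcal K(z+\zeta,z)\,\chi_\epsilon(\zeta)\,dm(\zeta)\,dm(z).
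\end{equation}

The operator $(\db-\kappa)^{-1}$ is convolution with a scalar function $G(\zeta)=1/(\pi\zeta)+O(1)$, and $(1+T)^{-1}T=g(\db-\kappa)^{-1}g^{-1}\alpha A$. So the kernel of $(1+T)^{-1}T-T$ at $(z+\zeta,z)$ is
\[
G(\zeta)\big(g(z+\zeta)g(z)^{-1}-1\big)\alpha A(z)
=\frac\alpha\pi\Big(\partial g\,g^{-1}+\frac{\bar\zeta}{\zeta}\,\db g\,g^{-1}\Big)A(z)+O(|\zeta|).
\]
The term with $\bar\zeta/\zeta$ integrates to zero against $\chi_\epsilon$. The other term gives the integral in \eqref{eq:trace}.

It follows that the contribution of $T^2$ to \eqref{eq:diag} also has a limit. For each $\epsilon$ this contribution is $\alpha^2$ times a quadratic form in $U$ which does not involve $g$. By Lemma \ref{l:frame}, the limit exists for every $U$. It defines $Q$, and \eqref{eq:trace} follows.

By \eqref{eq:trace} and \eqref{eq:var}, the functions $\Phi(\alpha U)$ and $\mathcal L(g(\alpha))$ have the same derivative along any path in the connected set $\CC\setminus Z$. Both vanish at $\alpha=0$. This proves \eqref{eq:det}.
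\end{proof}

\noindent{\bf Remark.} Write $\partial g\,g^{-1}=\sum\alpha^nj_n$. Then $j_1=-\db^{-1}\partial A$ and $j_{n+1}=-\db^{-1}[A,j_n]$, and \eqref{eq:trace} reads
\[
\tr T_k^{2\ell}=-\frac1\pi\int\tr(Aj_{2\ell-1}),\qquad\ell\ge2.
\]
The factor $\pi/\sqrt3$ found in \cite{BHZ} comes from the area $8\sqrt3\pi^2$ of $X$. For $U_0$ the mean value of $\tr(Aj_3)$ is $-3$, which recovers $\tr T_k^4=72\pi/\sqrt3$.

\subsection{Two solvable potentials}
We prove parts (1) and (2) of Theorem \ref{th:examples}.

Let $\wp$ be the Weierstrass function of $\Lambda$. The rotation $z\mapsto\omega z$ has three fixed points on $\CC/\Lambda$, namely $0$ and $\pm z_S$, where $z_S=4\pi/(3\sqrt3)$. The function $\wp'$ is rotation invariant and has degree three, so it is totally ramified at these points. Put
\[
x=\pm\wp'/\wp'(z_S).
\]
This function is odd and satisfies $\overline{x(\bar z)}=x(z)$.

All zeros and poles of $(1-x)/(1+x)$ are triple. So there is a meromorphic function $w$ on $\CC$ with
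\[
w^3=\frac{1-x}{1+x},\qquad w(0)=-1 .
\]
Comparing values at $0$ shows that $w$ has the last three properties in \eqref{eq:r}. Next, $w(z+a_\ell)/w(z)$ is a cube root of unity, and by rotation invariance it does not depend on $\ell$. It is not $1$, since no elliptic function has just one simple pole. Changing the sign of $x$ replaces $w$ by $1/w$. We fix the sign so that $w$ satisfies all of \eqref{eq:r}.

\begin{proof}[Proof of Theorem \ref{th:examples}(1)]
In \eqref{eq:S} take $r=w$ and $f_+=|w|^2/(1+|w|^4)$, so that the potential is
\begin{equation}\label{eq:flat}
U_\flat=\db\Big(\frac{w|w|^2}{1+|w|^4}\Big).
\end{equation}
The matrix $f_+S_+$ is real analytic, and $\db S_+=0$ away from its poles. Hence $\exp(-\frac i2\alpha f_+S_+)$ is a frame for $\alpha A$ for every $\alpha\in\CC$. By Theorem \ref{th:trace}, $F(\alpha U_\flat)$ has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:examples}(2)]
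Let $x'=\partial x$ and $\rho=(1+|x|^2)^{-2}$, and put
\begin{equation}\label{eq:sharp}
U_\sharp=\rho\,\overline{x'}\,w\,(1+x)(2+x).
\end{equation}
The poles of $w$ are cancelled by $1+x$. Near $0$, $U_\sharp$ is $\bar z^2$ times a real analytic function. So $U_\sharp$ is real analytic. It satisfies \eqref{eq:sym}, because $x'(\omega z)=\bar\omega x'(z)$. As $x'$ is even,
\[
A=\frac i2\rho\,\overline{x'}\,\mathbf M,\qquad
\mathbf M=\begin{pmatrix}0&w(1+x)(2+x)\\w^{-1}(1-x)(2-x)&0\end{pmatrix}.
\]
The matrix $\mathbf M$ is holomorphic outside $\Lambda$, and $\mathbf M^2=(1-x^2)(4-x^2)$.

Let $\Sigma$ be the compact elliptic curve $y^2=(1-x^2)(4-x^2)$. Consider on it the holomorphic form $\vartheta=dx/y$ and the smooth $(0,1)$-form $\eta=\frac i2\rho\,y\,d\bar x$. Both are odd under the involution $y\mapsto-y$. Since $\eta\wedge\vartheta=\frac i2\rho\,d\bar x\wedge dx$, we have $\int_\Sigma\eta\wedge\vartheta\ne0$. By Dolbeault's theorem,
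\[
\eta=c_0\bar\vartheta+\db\chi,\qquad c_0\ne0,
\]
with $\chi$ smooth and odd.

For $\beta\in\CC$ define a multivalued function $\phi$ on $\Sigma$, vanishing at one branch point, by
\[
d\phi=\beta\,d\chi+\beta c_0\bar\vartheta-\overline{\beta c_0}\,\vartheta .
\]
Then $\db\phi=\beta\eta$. The periods of $d\phi$ are purely imaginary, and they lie in $2\pi i\ZZ$ exactly when $\beta$ belongs to a certain lattice $\Xi\subset\CC$. Let $\beta\in\Xi$. Then $e^\phi$ is single valued, and the involution takes it to $e^{-\phi}$. So $\cosh\phi$ and $y^{-1}\sinh\phi$ are functions of $x$.

These two functions are smooth at the branch points. Indeed, near such a point solve $\partial_{\bar x}\psi=\frac i2\beta\rho$ with $\psi$ smooth in $x$. For a suitable integer $n$, the function $\phi-\pi in-y\psi$ is holomorphic and odd. So $\phi-\pi in$ is $y$ times a smooth function of $x$, which gives the claim.

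The matrix $\mathbf N=\mathbf M/y$ satisfies $\mathbf N^2=1$, and both of its branches are holomorphic near $\Lambda$. Hence
\[
b=\cosh\phi-\mathbf N\sinh\phi
\]
is a frame. It commutes with $A$, and $\db b=-\beta Ab$. If $g$ is a frame for $\alpha A$, then $bg$ is a frame for $(\alpha+\beta)A$.

Let $\Psi(\alpha)=\partial_\alpha\log F(\alpha U_\sharp)$. By \eqref{eq:trace},
\[
\Psi(\alpha+\beta)-\Psi(\alpha)=\frac1\pi\int\tr(A\,\partial b\,b^{-1})+\beta Q(U_\sharp).
\]
We have $\tr\partial\mathbf N=\tr(\mathbf N\partial\mathbf N)=0$, so the integrand equals $-i\rho\,y\,\overline{x'}\,\partial_z\phi$. The integral is therefore a fixed non-zero multiple of
\[
\int_\Sigma\eta\wedge d\phi=\beta\int_\Sigma\eta\wedge d\chi-\overline{\beta c_0}\int_\Sigma\eta\wedge\vartheta .
\]
We conclude that
\[
\Psi(\alpha+\beta)-\Psi(\alpha)=c_1\beta+c_2\bar\beta,\qquad\beta\in\Xi,\qquad c_2\ne0 .
\]
So the poles of $\Psi$ and their residues are $\Xi$-periodic. Integrate $\Psi$ around a period parallelogram with sides $\beta_1,\beta_2$ whose boundary avoids the poles. The result is $\pm c_2(\bar\beta_1\beta_2-\beta_1\bar\beta_2)\ne0$. Thus each cell contains the same positive number of magic $\alpha$'s, and $N_{U_\sharp}(R)=cR^2+O(R)$ with $c>0$.
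\end{proof}

\section{Fredholm determinants at large coupling}

We now use \eqref{eq:det} to estimate $\Phi$. Bounds proved for $\alpha\notin Z$ extend to all $\alpha$, since $|F|$ is continuous. We use this without further comment.

\subsection{An upper bound}

\begin{lemm}\label{l:upper}
For every potential $U$ and every real $\phi\in C^\infty(X)$,
\begin{equation}\label{eq:ub}
\Phi(U)\le\frac1{4\pi}\int\big(e^{2\phi}|U(z)|^2+e^{-2\phi}|U(-z)|^2\big)+\frac1\pi\int|\db\phi|^2 .
\end{equation}
\end{lemm}

\begin{proof}
We may assume that $1\notin Z$. Let $g$ be a frame for $A_U$ and put $g_s=e^{s\phi\sigma_3/2}g$. This is a frame for
\[
B_s=e^{s\phi\sigma_3/2}A_Ue^{-s\phi\sigma_3/2}-\tfrac s2\,\db\phi\,\sigma_3 ,
\]
and $\xi=\frac12\phi\sigma_3$. By \eqref{eq:var}, $\pi\mathcal L(g)=\pi\mathcal L(g_1)+\frac12\int|\db\phi|^2$. Since $\mathcal Y\ge0$, we have $\pi\mathcal L(g_1)\le\int|B_1|^2$.
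\end{proof}

\subsection{Imaginary couplings}
A lower bound for $\Phi$ has to exclude magic $\alpha$'s. On the imaginary axis, the third symmetry in \eqref{eq:sym} does this.

\begin{lemm}\label{l:unitary}
Suppose that $U$ satisfies \eqref{eq:sym}, that $a\in\RR$, and that $iaA_U$ has a frame. Then it has a frame which is unitary on the line $i\RR$.
\end{lemm}

\begin{proof}
The matrix $B=iaA_U$ satisfies $B(-\bar z)^*=B(z)$, and $z\mapsto-\bar z$ preserves $\Gamma$. So if $g$ is a frame for $B$, then so is $(g(-\bar z)^*)^{-1}$. It equals $g(z)\mathbf C$ for a constant matrix $\mathbf C$. On $i\RR$ this says $\mathbf C=(g^*g)^{-1}$. Hence $\mathbf C$ is positive, and $g\mathbf C^{1/2}$ is the required frame.
\end{proof}

\begin{lemm}\label{l:energy}
Let $g$ be a frame for $B$ which is unitary on $i\RR$. If $K\ge1$ and $\sup|B|\le K$, then $\mathcal L(g)\ge-CK^4$, with an absolute constant $C$.
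\end{lemm}

\begin{proof}
Let $u$ be either column of $g$, and let $\Pi$ be the orthogonal projection onto $\CC u$. Put
\[
\varphi=\log|u|^2,\qquad\gamma=|(1-\Pi)(\partial u-B^*u)|/|u| .
\]
From $\db u=-Bu$ we obtain
\begin{equation}\label{eq:boch}
\frac{|\partial u-B^*u|^2}{|u|^2}=|\partial\varphi|^2+\gamma^2,\qquad
\partial\db\varphi=\gamma^2-\tr(\Theta\Pi),\qquad|\partial\Pi|\le\gamma+2K .
\end{equation}
Let $\tau=\tr(B\Pi)$, so that $|\tau|\le K$. Then
\[
\tr(\Theta\Pi)=2\re\partial\tau-2\re\tr(B\,\partial\Pi)+\tr([B,B^*]\Pi).
\]
It follows that
\[
\partial\db\varphi=\mu-2\re\partial\tau,\qquad|\mu-\gamma^2|\le\tfrac12\gamma^2+CK^2 .
\]
Integration over $X$ gives $\int\mu=0$. Hence $\int\gamma^2+\int|\mu|\le CK^2$.

Let $\chi$ be the mean zero solution of $\partial\db\chi=-2\re\partial\tau$. The Green function of $X$ has integrable gradient, so $\|\chi\|_{L^\infty}\le CK$. Also $\|\partial\chi\|_{L^2}\le CK$. The function $\psi=\varphi-\chi$ satisfies $\partial\db\psi=\mu\ge-CK^2$.

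Let $L=2\sqrt3\pi$. The strip $0\le\re z\le L$ covers $X$, and its two sides are $\Gamma$-translates of $i\RR$. So $\varphi=0$ on both sides. On the strip, the function $\psi+CK^2(\re z)(\re z-L)$ is subharmonic for a suitable $C$, and it is periodic in $\im z$. The maximum principle gives $\varphi\le CK^2$.

This holds for both columns. The product of their lengths is at least $\det g=1$, so in fact $|\varphi|\le CK^2$. Therefore
\[
\int|\partial\psi|^2=-\int\psi\mu\le CK^4 .
\]
The first identity in \eqref{eq:boch} now gives $\mathcal Y(g)\le CK^4$.
\end{proof}

\subsection{Two trigonometric polynomials}\label{s:W}
With $U_0$ and $\theta_j$ as in \eqref{eq:U0}, put
\[
r=\frac{U_0(-z)}{U_0(z)},\qquad V=U_0(z)U_0(-z),\qquad
f_+=|V|^6,\qquad f_-=|V|^6\sum_{j=0}^2\sin3\theta_j .
\]
These functions satisfy \eqref{eq:r} and \eqref{eq:f}. We define
\[
W_+=r\,\db f_+,\qquad W_-=ir\,\db f_- .
\]
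Every term of $\db f_\pm$ contains the factor $U_0(z)$. So $W_\pm$ is a sum of products of twelve factors of degree one and at most one factor of degree three. Hence $W_\pm\in\mathcal P_{15}$.

\begin{prop}\label{p:lower}
For $a\ge1$,
\[
\Phi(iaW_\pm)\ge\frac{a^2}{2\pi}\int|\db f_\pm|^2-Ca^{4/3}.
\]
\end{prop}

\begin{proof}
We drop the subscript $\pm$. By \eqref{eq:S}, $iaA_W=-\frac a2\db f\,S$. We may assume that $ia\notin Z$, and we take the frame $g$ given by Lemma \ref{l:unitary}.

The entries of $fS$ are trigonometric polynomials, so
\[
b_s=\exp\big(-\tfrac s2fS\big)=\cos\tfrac{sf}2-S\sin\tfrac{sf}2,\qquad0\le s\le a,
\]
is a smooth path of frames. On $i\RR$ we have $U_0(-z)=\overline{U_0(z)}$. So there $fS$ is anti-Hermitian, and $g_s=b_sg$ is unitary.

Where $V\ne0$ we have $\db S=r^{-1}\db r\,\sigma_3S$. A direct computation then shows that $g_s$ is a frame for
\[
B_s=-\frac{a-s}2\,\db f\,S+q_s,\qquad
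q_s=\sin\tfrac{sf}2\;\frac{\db r}r\,\sigma_3\big(S\cos\tfrac{sf}2-\sin\tfrac{sf}2\big).
\]
We have the bounds
\[
|r^{-1}\db r|+|S|\le C|V|^{-1},\qquad|\sin\tfrac{sf}2|\le|sf|^{1/3}\le Cs^{1/3}|V|^2 .
\]
Hence $\sup|q_s|\le Ca^{1/3}$. Since $B_a=q_a$, Lemma \ref{l:energy} gives $\mathcal L(g_a)\ge-Ca^{4/3}$.

It remains to compare $\mathcal L(g_a)$ with $\mathcal L(g)$. Along the path, $\xi=-\frac12fS$ is smooth and independent of $s$. Using $\tr S^2=-2$ and $\tr(S\partial S)=0$ in \eqref{eq:var}, we get
\[
\pi\frac d{ds}\mathcal L(g_s)=-(a-s)\int|\db f|^2+O(a^{1/3}).
\]
Integrate over $0\le s\le a$ and apply \eqref{eq:det}.
\end{proof}

We shall also need the strict inequality
\begin{equation}\label{eq:strict}
\int\big|(\db f_+)^2+(\db f_-)^2\big|<\int|\db f_+|^2+\int|\db f_-|^2 .
\end{equation}
Equality would make $\db f_+\overline{\db f_-}$ real everywhere, that is, $df_+\wedge df_-\equiv0$. But near $0$,
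\[
U_0=\tfrac32z+O(|z|^2),\qquad\sum_j\sin3\theta_j=\tfrac{27}8\im z^3+O(|z|^5).
\]
So the leading Taylor term of $df_+\wedge df_-$ is a non-zero multiple of $|z|^{12}\,d|z|^{12}\wedge d\im z^3$, which does not vanish identically.

\section{Families of potentials}\label{s:fam}

In this section $\mathcal P$ is a finite dimensional real vector space of smooth potentials satisfying \eqref{eq:sym}. We assume that
\begin{equation}\label{eq:hyp}
\mathcal P\text{ contains both }W_+\text{ and }W_-,\quad\text{or}\quad\mathcal P\text{ contains }U_\sharp .
\end{equation}
We give $\mathcal P$ and $\mathcal P^\CC=\mathcal P\oplus i\mathcal P$ the $L^2$ norm, and we let $\mathbb B$ be the unit ball of $\mathcal P$. Constants may depend on $\mathcal P$.

\begin{theo}\label{th:general}
Assume \eqref{eq:hyp}. There are $c,C>0$ such that, for $0<\delta\le\frac12$ and $R\ge C/\delta$,
\begin{equation}\label{eq:measure}
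\operatorname{meas}\Big\{U\in\mathbb B:\ N_U(R)<\frac{c\,\delta^2R^2}{\log(1/\delta)}\Big\}\le C\delta .
\end{equation}
Moreover, \eqref{eq:main} holds for almost every $U\in\mathcal P$.
\end{theo}

The function $\Phi$ is plurisubharmonic on $\mathcal P^\CC$, and $\Phi(0)=0$. So its circular mean
\[
J(U)=\frac1{2\pi}\int_0^{2\pi}\Phi(e^{i\theta}U)\,d\theta
\]
is plurisubharmonic too. Jensen's formula, and \eqref{eq:ub} with $\phi=0$, give
\begin{equation}\label{eq:jensen}
J(RU)=2\int_0^RN_U(t)\,\frac{dt}t,\qquad0\le J(U)\le\|U\|^2,\qquad\Phi(U)\le\|U\|^2 .
\end{equation}

\begin{prop}\label{p:max}
There are $c_*,R_*>0$ such that for every $R\ge R_*$ some $U\in\mathcal P^\CC$ with $\|U\|\le1$ satisfies $J(RU)\ge c_*R^2$.
\end{prop}

\begin{proof}
If $U_\sharp\in\mathcal P$, this follows from Theorem \ref{th:examples}(2). Suppose that $W_\pm\in\mathcal P$ and that the claim fails. Then there are $R_n\ge n^2$ such that $J(U)\le n^{-4}R_n^2$ for $\|U\|\le R_n$. Put
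\[
\lambda_n=R_n/n\to\infty,\qquad\Phi_n(U)=\lambda_n^{-2}\Phi(\lambda_nU).
\]
These functions are subharmonic and satisfy $\Phi_n(0)=0$ and $\Phi_n(U)\le\|U\|^2$. By \cite[Theorems 3.2.12 and 3.2.13]{Ho}, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $E$, and along it $\limsup\Phi_n\le E$ at every point. In particular $E(0)=0$ and $E(U)\le\|U\|^2$.

The mean of $\Phi_n$ over a ball centred at $0$ of radius at most $n$ lies in $[0,n^{-2}]$. So all the means of $E$ over balls centred at $0$ are equal to $E(0)$. Hence the Riesz measure of $E$ vanishes, and $E$ is harmonic. A harmonic function with $E(0)=0$ and $E(U)\le\|U\|^2$ is a real quadratic form. Therefore
\begin{equation}\label{eq:par}
2E(iW_+)+2E(iW_-)=E(iW_++iW_-)+E(iW_+-iW_-).
\end{equation}

By Proposition \ref{p:lower}, the left side of \eqref{eq:par} is at least
\[
\frac1\pi\int\big(|\db f_+|^2+|\db f_-|^2\big).
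\]
To bound the right side, apply \eqref{eq:ub} to $\lambda_nU$ with $\phi$ fixed, and let $n\to\infty$. This gives
\[
E(U)\le\frac1{4\pi}\int\big(e^{2\phi}|U(z)|^2+e^{-2\phi}|U(-z)|^2\big)
\]
for almost every $U$, and hence for every $U$ by continuity. For a given $U$, choose $e^{4\phi}=(|U(-z)|^2+\epsilon)/(|U(z)|^2+\epsilon)$ and let $\epsilon\to0$. We obtain
\[
E(U)\le\frac1{2\pi}\int|U(z)U(-z)| .
\]
For $U=i(W_+\pm W_-)$, \eqref{eq:S} shows that $U(z)U(-z)=(\db f_+)^2+(\db f_-)^2$. So the right side of \eqref{eq:par} is at most
\[
\frac1\pi\int\big|(\db f_+)^2+(\db f_-)^2\big| .
\]
This contradicts \eqref{eq:strict}.
\end{proof}

To pass from one complex potential to most real ones, we use a standard fact from potential theory.

\begin{lemm}\label{l:cap}
Let $h$ be subharmonic on $\CC$, with $h(\zeta)\le\log|\zeta|+O(1)$ at infinity. If $h(\zeta_0)\ge-m$ for some $|\zeta_0|\le1$, then for every $\delta>0$,
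\[
\operatorname{meas}\{t\in[-1,1]:h(t)<\log\delta\}\le8e^m\delta .
\]
\end{lemm}

\begin{proof}
Let $K$ be a compact subset of this set, of positive measure, and let $\mu_K$ be its equilibrium measure. The maximum principle gives
\[
h(\zeta_0)\le\log\delta+\int\log|\zeta_0-t|\,d\mu_K(t)-\log\capa K\le\log\frac{2\delta}{\capa K}.
\]
Now use $\operatorname{meas}K\le4\capa K$; see \cite[Chapter 5]{Ra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
For $T\ge c_*R_*^2$ and $U\in\mathcal P^\CC$, put
\[
\varrho_T(U)=\sup\{R\ge0:J(RU)<T\}\in(0,\infty],\qquad v_T(U)=\log\frac{\sqrt T}{\varrho_T(U)} .
\]
By \eqref{eq:jensen}, $J(\alpha U)$ is a continuous non-decreasing function of $|\alpha|$. Hence
\[
\{(U,\alpha):J(\alpha U)<T\}=\{(U,\alpha):|\alpha|<\varrho_T(U)\}.
\]
This Hartogs domain is a sublevel set of a plurisubharmonic function, so it is pseudoconvex. By Hartogs' theorem, $v_T$ is plurisubharmonic.

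By \eqref{eq:jensen}, $v_T(U)\le\log\|U\|$. Proposition \ref{p:max}, with $R=\sqrt{T/c_*}$, gives $U_1,U_2\in\mathbb B$ such that $v_T(U_1+iU_2)\ge\frac12\log c_*$. Apply Lemma \ref{l:cap} to $\zeta\mapsto v_T(U_1+\zeta U_2)$, with $\zeta_0=i$. It yields a point $U_*\in\mathcal P$ with $\|U_*\|\le2$ and $v_T(U_*)\ge-C$, where $C$ does not depend on $T$.

Now apply the lemma to $\zeta\mapsto v_T(U_*+3\zeta U')$, with $\zeta_0=0$, for each unit vector $U'\in\mathcal P$. Integration in polar coordinates centred at $U_*$ gives
\[
\operatorname{meas}\{U\in\mathbb B:v_T(U)<\log2\delta\}\le C\delta .
\]
Take $T=\delta^2R^2$, which is allowed if $R\ge C/\delta$. If $J(RU)<T$, then $\varrho_T(U)\ge R$, and so $v_T(U)\le\log\delta$. Therefore
\[
J(RU)\ge\delta^2R^2
\]
for all $U\in\mathbb B$ outside a set of measure $C\delta$. For such $U$, \eqref{eq:jensen} gives
\[
2N_U(R)\log(2/\delta)\ge J(RU)-J(\delta RU/2)\ge\tfrac34\delta^2R^2 .
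\]
This proves \eqref{eq:measure}.

Fix $\delta$, and let $R=2^j\to\infty$ in \eqref{eq:measure}. By Fatou's lemma, the set of $U\in\mathbb B$ with $N_U(R)=o(R^2)$ has measure at most $C\delta$. As $\delta$ is arbitrary, it has measure zero.

Next take $R=2^j$ and $\delta=j^{-5/4}$. By the Borel--Cantelli lemma and the monotonicity of $N_U$, almost every $U\in\mathbb B$ satisfies
\[
N_U(R)\ge c\,R^2(\log R)^{-5/2}(\log\log R)^{-1}\quad\text{for all large }R .
\]
Since $N_{tU}(R)=N_U(tR)$ for $t>0$, both parts of \eqref{eq:main} follow for almost every $U\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} and of Theorem \ref{th:examples}(3)]
For $M\ge15$ the space $\mathcal P_M$ contains $W_\pm$, so Theorem \ref{th:general} gives Theorem \ref{th:main}.

For Theorem \ref{th:examples}(3), the case in which $U$ is a multiple of $U_\sharp$ follows from part (2). Otherwise apply Theorem \ref{th:general} to the real span of $U$ and $U_\sharp$. The two bounds obtained at the end of its proof are invariant under $U\mapsto tU$, $t\in\RR\setminus\{0\}$, up to the value of the constant. By Fubini's theorem they hold for $U+sU_\sharp$ for almost every $s$.
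\end{proof}

\begin{thebibliography}{99}

\bibitem{BEWZ} S. Becker, M. Embree, J. Wittsten and M. Zworski, \emph{Mathematics of magic angles in a model of twisted bilayer graphene}, Probab. Math. Phys. 3 (2022), 69--103.

\bibitem{BHZ} S. Becker, T. Humbert and M. Zworski, \emph{Integrability in the chiral model of magic angles}, Comm. Math. Phys. 403 (2023); arXiv:2208.01620.

\bibitem{BHZ2} S. Becker, T. Humbert and M. Zworski, \emph{Degenerate flat bands in twisted bilayer graphene}, arXiv:2306.02909.

\bibitem{BM} R. Bistritzer and A. H. MacDonald, \emph{Moir\'e bands in twisted double-layer graphene}, Proc. Natl. Acad. Sci. 108 (2011), 12233--12237.

\bibitem{Bu} A. L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.

\bibitem{Ch} T. Christiansen, \emph{Several complex variables and the distribution of resonances in potential scattering}, Comm. Math. Phys. 259 (2005), 711--728.

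\bibitem{CH} T. Christiansen and P. D. Hislop, \emph{The resonance counting function for Schr\"odinger operators with generic potentials}, Math. Res. Lett. 12 (2005), 821--826.

\bibitem{Do} S. K. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.

\bibitem{Do2} S. K. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992), 89--122.

\bibitem{Ga} K. Gaw\k{e}dzki, \emph{Non-compact WZW conformal field theories}, arXiv:hep-th/9110076.

\bibitem{Hi} N. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987), 91--114.

\bibitem{Ho} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.

\bibitem{PW} A. M. Polyakov and P. B. Wiegmann, \emph{Theory of nonabelian Goldstone bosons in two dimensions}, Phys. Lett. B 131 (1983), 121--126.

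\bibitem{Qu} D. Quillen, \emph{Determinants of Cauchy--Riemann operators over a Riemann surface}, Funct. Anal. Appl. 19 (1985), 31--34.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{TKV} G. Tarnopolsky, A. J. Kruchkov and A. Vishwanath, \emph{Origin of magic angles in twisted bilayer graphene}, Phys. Rev. Lett. 122 (2019), 106405.

\bibitem{WL} A. B. Watson and M. Luskin, \emph{Existence of the first magic angle for the chiral model of bilayer graphene}, J. Math. Phys. 62 (2021), 091502.

\bibitem{Ze} H. Zeng, \emph{Trace formulas for TBG}, arXiv:2609.13080.

\bibitem{Zw} M. Zworski, \emph{Mathematical results on the chiral models of twisted bilayer graphene} (with an appendix by M. Yang and Z. Tao), J. Spectr. Theory 14 (2024), 1063--1107.

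\end{thebibliography}

\end{document}
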